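\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\finf}{f_\infty}
\newcommand{\rinf}{\rho_\infty}
\newcommand{\Tinf}{T_\infty}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}

\title{\textbf{Thermalization of a rarefied gas in arbitrary dimensions:\\ existence, uniqueness, nonlinear hypocoercivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A kinetic relaxation equation for a gas is coupled to a heat equation for the background which scatters it. Favre, Pirner, and Schmeiser introduced this model, solved it on the one-dimensional torus, and proved exponential decay for its linearization.

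Here the nonlinear problem is treated in every dimension and without smallness assumptions. Bounded data with temperature bounded away from zero have a unique global solution, which converges uniformly to equilibrium at any rate below those of the linearization and of the collisions. Global energy conserving solutions exist for all data of finite mass and energy, and they converge to equilibrium if the entropy is finite. The relative entropy decays exponentially, with constants depending only on the equilibrium and the heat conductivity, if and only if the dimension is at most two.
\end{abstract}

\noindent{\bf AMS subject classification:} 82C40, 35M30, 35A01, 35A02, 35B40.

\section{Introduction}

The particles of a rarefied gas move freely on the torus $\T^d$ and are scattered by a heat conducting background at rest. At each collision a particle hands its kinetic energy to the background and receives a new velocity, drawn from the Maxwellian with the local background temperature. This model is due to Favre, Pirner, and Schmeiser \cite{FPS}. They proved global existence for $d=1$, assuming a $C^1$ initial temperature and a gas with finite entropy and a finite moment of order larger than two. They also proved hypocoercivity of the linearized system in all dimensions, by the method of \cite{DMS}. Their existence proof needs a bounded temperature, which energy conservation provides only for $d=1$. We know of no later result on global existence for $d\ge2$, on uniqueness, or on the long-time behaviour of large solutions.

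The first main result is global well-posedness for bounded data of any size in any dimension, with time-independent bounds and exponential convergence to equilibrium. Since scattering is isotropic, it cannot increase the Newtonian potential of the density, apart from a correction due to periodicity. The potential controls the temperature from above and below. It also determines how fast the entropy decays, while the correction is bounded by a power of the entropy. Together these facts close the estimates.

The second main result is global existence for all nonnegative data with finite mass and energy. Thus the restriction on the dimension in \cite{FPS} is removed together with the assumptions on regularity, entropy, and higher moments. The solutions need neither renormalization nor defect measures.

The third main result decides when the linear decay estimate of \cite{FPS} holds, in the same form, for the nonlinear relative entropy. This is the case exactly for $d\le2$. For $d\ge3$ a dense cloud of slow particles shields its own centre from the heat, and there are data of arbitrarily small entropy which do not relax exponentially.

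For the classical BGK equation, existence and uniqueness go back to \cite{Perthame,PP}. Quantitative convergence results for large solutions of nonlinear kinetic equations usually assume bounds uniform in time, as in \cite{DV,GMM}. For BGK, Lee \cite{Lee} has recently reduced this assumption to a bound on the density. Evans and Pilakoutas \cite{EP} treat a Boltzmann gas with weak self-collisions in a bath whose temperature is prescribed. In the present problem the bath temperature is an unknown, and the uniform bounds are proved.

Several ideas are borrowed. A maximum principle for the Newtonian potential of the total mass is used for reaction-diffusion systems in \cite{CGV}. Entropy decay under slowly growing a priori bounds is the theme of \cite{TV}. The duality between hypercontractivity and entropy inequalities is known from \cite{AG,CC}. For linear relaxation on the torus, decay in entropy is proved in \cite{Evans}, and decay in $L^1$ by Doeblin's argument in \cite{CCEY}. Recovering the linearized rate after a nonlinear convergence result follows the strategy of \cite{GMM}.

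Section \ref{sec:model} recalls the model and fixes the notion of solution, and Section \ref{sec:main} states the results. Bounded solutions are constructed in Section \ref{sec:bounded}, and their decay is proved in Section \ref{sec:hypo}. Section \ref{sec:exist} deals with general data and Section \ref{sec:slow} with the counterexample. Facts about the heat equation are collected in the Appendix.

\section{The Model}\label{sec:model}

Let $d\ge1$, $\T^d=\R^d/\mathbb Z^d$, and $D>0$. We write $\av k=\int_{\R^d}k\,dv$. Integrals without a domain are over $\T^d$, $\bar u=\int u$, and $\|\cdot\|_p$ is the norm of $L^p(\T^d)$. With
\[
M(T)(v)=(\pi T)^{-d/2}e^{-|v|^2/T},\quad \rho=\av f,\quad E=\av{|v|^2f},\quad g=\rho M(T),\quad P=\av{|v|^2g}=\tfrac d2\rho T,
\]
the distribution $f(x,v,t)$ and the background temperature $T(x,t)$ solve
\begin{equation}\label{system}
\partial_tf+v\cdot\nabla_xf=g-f,\qquad \partial_tT-D\Delta T=E-P,\qquad (f,T)|_{t=0}=(f_0,T_0).
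\end{equation}
Let $L^1_2=L^1((1+|v|^2)dx\,dv)$ and $S_tk(x,v)=k(x-tv,v)$. Let $p_h$ be the kernel of $e^{h\Delta}$ on $\T^d$, and $G_tu=p_{Dt}*u$. A \emph{solution} is a pair of nonnegative functions $(f,T)$, continuous in time with values in $L^1_2\times L^1$, such that $P$ is integrable on compact time intervals, $\rho=0$ a.e.\ on $\{T=0\}$ (where $g:=0$), and
\begin{align}
f(t)&=e^{-t}S_tf_0+\int_0^te^{-\sigma}S_\sigma g(t-\sigma)\,d\sigma,\label{kin}\\
T(t)&=G_tT_0+\int_0^tG_{t-s}(E-P)(s)\,ds.\label{heat}
\end{align}
Both formulas can be restarted at any time. They imply $\partial_t\rho+\nabla\cdot j=0$ with $j=\av{vf}$, and $\bar T'=\bar E-\bar P=-\bar E'$. Every solution therefore satisfies, with constants $\rinf$ and $e_0$,
\begin{equation}\label{cons}
\bar\rho=\rinf,\qquad \bar E+\bar T=e_0,\qquad \int_0^te^{-\sigma}\bar P(t-\sigma)\,d\sigma\le e_0 .
\end{equation}
We always assume $\rinf>0$ and put $\Tinf=e_0/(1+\frac d2\rinf)$ and $\finf=\rinf M(\Tinf)$. Positive constants $C,c$ depend only on $d,D,\rinf,\Tinf$, unless indicated by subscripts or stated otherwise.

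From $\av{(T+|v|^2)|M'(T)|}\le C$ and $\av{M(T)}=1$ we get
\begin{equation}\label{MLip}
\av{(1+|v|^2)|M(\tilde T)-M(T)|}\le C(1+1/T)|\tilde T-T|\qquad\text{for all }T,\tilde T>0 .
\end{equation}
In \eqref{kin}, $y=x-\sigma v$ is the position of the last collision. Substituting it for $v$ and using $|v|^2M(T)\le CTM(2T)$ gives, with $h(y)=\sigma^2T(y)/4$,
\begin{equation}\label{kernel}
\av{S_\sigma g}(x)=\int\rho(y)p_{h(y)}(x-y)\,dy,\qquad
\av{|v|^2S_\sigma g}(x)\le C\int P(y)p_{2h(y)}(x-y)\,dy .
\end{equation}
The same holds when $y$ is restricted to a subset. By \eqref{cons} we obtain a smoothing property:
\begin{itemize}
\item[(S)] The part of \eqref{kin} with $\sigma\ge\eps$ and $T(y,t-\sigma)\ge\eps$ contributes at most $C_\eps$ to $(\rho+E)(x,t)$.
\end{itemize}
Lemma \ref{lem:kato} of the Appendix, applied to $T-\Lambda$ and to $\eta-T$ with $\Lambda,\eta>0$, yields
\begin{equation}\label{trunc}
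\int_s^t\!\!\int_{\{T>\Lambda\}}P\le\int(T(s)-\Lambda)_++\int_s^t\!\!\int_{\{T>\Lambda\}}E,
\qquad \int_0^t\!\!\int_{\{T<\eta\}}E\le C\eta(1+t).
\end{equation}

\subsection*{Entropy and equilibrium}

With $\phi(z)=z-1-\ln z$, the relative entropy of \cite{FPS} is
\[
\cH(t)=H(f(t))+\int\phi\Big(\frac{T(t)}{\Tinf}\Big),\qquad H(k)=\int\Big\langle k\ln\frac k{\finf}-k+\finf\Big\rangle .
\]
We shall use the following lower bound for its dissipation:
\[
\cD=\int\Big(\frac{(\sqrt E-\sqrt P)^2}{T}+D|\nabla\ln T|^2\Big).
\]
For densities of mass $\rinf$ let $\Ent r=\int r\ln(r/\rinf)$. The functional $H$ is convex and invariant under $S_t$, and $\Ent\av k\le H(k)$. For two densities $r,k$ of equal mass $m$ on any measure space, the Gibbs inequality reads
\begin{equation}\label{gibbs}
\int r\psi\le\int r\ln\frac rk+m\ln\Big(\frac1m\int ke^\psi\Big).
\end{equation}

\subsection*{Linearization}

The linearization of \eqref{system} at $(\finf,\Tinf)$ is
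\begin{equation}\label{lin}
\begin{aligned}
\partial_t\hat f+v\cdot\nabla_x\hat f&=\av{\hat f}M(\Tinf)+\rinf\hat TM'(\Tinf)-\hat f,\\
\partial_t\hat T-D\Delta\hat T&=\av{|v|^2\hat f}-\tfrac d2\big(\av{\hat f}\Tinf+\rinf\hat T\big).
\end{aligned}
\end{equation}
It generates a semigroup on $\mathbb H=L^2(dx\,dv/\finf)\times L^2(\T^d)$. Let $\lambda_L$ be the supremum of those $\lambda\le1$ for which $\|F(t)\|_{\mathbb H}\le C_\lambda e^{-\lambda t}\|F(0)\|_{\mathbb H}$ holds for all solutions $F=(\hat f,\hat T)$ with zero mass and zero total energy. The bound $1$ is the collision frequency. Theorem 1 of \cite{FPS} says that $\lambda_L>0$.

\section{Main results}\label{sec:main}

\subsection*{Well-posedness and hypocoercivity for bounded data}

Define
\[
\|k\|_X=\|k\|_{L^\infty_{x,v}}+\int_{\R^d}(1+|v|^2)\|k(\cdot,v)\|_\infty\,dv,\qquad
\cN(f,T)=\|f\|_X+\|T\|_\infty+\|1/T\|_\infty .
\]
For example, $\|f_0\|_X$ is finite if $(1+|v|)^qf_0$ is bounded for some $q>d+2$. We call data \emph{bounded} if $\cN$ is finite, and a solution \emph{bounded} if $\cN$ is bounded on compact time intervals. Vacuum is allowed.

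\begin{thm}\label{thm:bounded}
Let $d\ge1$, $f_0,T_0\ge0$, and $\cN(f_0,T_0)\le N$. Then \eqref{system} has exactly one global solution. For all $t\ge0$ it satisfies
\begin{itemize}
\item[(a)] $\cN(f(t),T(t))\le C_N$,
\item[(b)] $\cH(t)\le C_Ne^{-c_Nt}\cH(0)$,
\item[(c)] $\|f(t)-\finf\|_X+\|T(t)-\Tinf\|_\infty\le C_{N,\lambda}e^{-\lambda t}$ for every $\lambda<\lambda_L$.
\end{itemize}
\end{thm}

\subsection*{Global existence for finite mass and energy}

\begin{thm}\label{thm:exist}
Let $d\ge1$, $0\le f_0\in L^1_2$, and $0\le T_0\in L^1(\T^d)$. Then \eqref{system} has a global solution with the following properties.
\begin{itemize}
\item[(a)] If $\cH(0)<\infty$, then $\cH(t)\le\cH(0)$, and $(f(t),T(t))\to(\finf,\Tinf)$ in $L^1_2\times L^1$ as $t\to\infty$.
\item[(b)] If $d=1$ and $T_0,1/T_0\in L^\infty$, then it is the only solution.
\end{itemize}
\end{thm}

\subsection*{Uniform hypocoercivity: the critical dimension}

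\begin{thm}\label{thm:dim}
Fix $D,\rinf,\Tinf>0$.
\begin{itemize}
\item[(a)] Let $d\le2$. There are $C,c>0$, depending only on $D,\rinf,\Tinf$, such that for all data with $\cH(0)<\infty$ the solution constructed for Theorem \ref{thm:exist} satisfies
\begin{equation}\label{uniform}
\cH(t)\le Ce^{-ct}\cH(0).
\end{equation}
\item[(b)] Let $d\ge3$ and $\gamma,\eps>0$. There are data with constant $T_0$ and $\cH(0)<\eps$ such that every global solution satisfies, for some $c'>0$ and all large $t$,
\[
\cH(t)\ge c't^{-\gamma},\qquad \|\rho(t)-\rinf\|_1\ge c't^{-1-\gamma}.
\]
Moreover, no constants $C,c$ make \eqref{uniform} true for all bounded data with $\cH(0)<\eps$.
\end{itemize}
\end{thm}

For $d\ge3$ the dependence on $N$ in Theorem \ref{thm:bounded}(b) can therefore not be replaced by a dependence on the entropy. We leave open uniqueness for general integrable data and convergence for data of infinite entropy. The macroscopic limit of \cite{FPS} is not considered.

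\section{Proof of well-posedness for bounded data}\label{sec:bounded}

\begin{lem}[Uniqueness]\label{lem:unique}
Let $(f,T)$ be a solution on $[0,\tau]$ with $T$ and $1/T$ bounded. Then every solution $(\tilde f,\tilde T)$ with the same data coincides with it.
\end{lem}

\begin{proof}
Here $C$ may depend on the bounds for $T$. By \eqref{MLip},
\[
\|\tilde g-g\|_{L^1_2}\le C\|\tilde\rho-\rho\|_1+C\int\tilde\rho|\tilde T-T| .
\]
The difference $\tilde T-T$ solves the heat equation with source $\tilde E-E-\frac d2(\tilde\rho-\rho)T-\frac d2\tilde\rho(\tilde T-T)$. Lemma \ref{lem:kato} for $\pm(\tilde T-T)$ gives
\[
\|(\tilde T-T)(t)\|_1+\frac d2\int_0^t\!\!\int\tilde\rho|\tilde T-T|\le C\int_0^t\|\tilde f-f\|_{L^1_2}.
\]
Hence \eqref{kin} implies $\|(\tilde f-f)(t)\|_{L^1_2}\le C\int_0^t\|\tilde f-f\|_{L^1_2}$, and Gronwall's lemma applies.
\end{proof}

\begin{lem}[Local existence and entropy]\label{lem:local}
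If $\cN(f_0,T_0)\le N$, then $\cH(0)\le C_N$, and a bounded solution exists up to a time $c_N$. Along every bounded solution $\cH$ is continuous, and
\begin{equation}\label{Hthm}
\cH(t)+\int_s^t\cD\le\cH(s)\qquad\text{for }s\le t .
\end{equation}
\end{lem}

\begin{proof}
Consider the closed subset of $C([0,t_0];L^1_2\times L^1)$ where $f\ge0$, $\|f(t)\|_X\le2N$, and $1/(2N)\le T\le2N$. On it $g\le C_NM(2N)$ and $|E-P|\le C_N$, and by \eqref{MLip} the map $(f,T)\mapsto(g,E-P)$ is Lipschitz in $L^1_2\times L^1$. For $t_0=c_N$, the right hand sides of \eqref{kin}, \eqref{heat} thus define a contraction of this set into itself.

For a bounded solution, \eqref{kin} gives $f\le F(v)$ locally in time, with $\|F\|_X<\infty$. Then $|f\ln f|$ is bounded by a multiple of $(1+|v|^2)F+e^{-|v|^2/2}$. This shows the continuity of $\cH$ and, at $t=0$, the bound $\cH(0)\le C_N$. Formula \eqref{kin} is a convex combination, so
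\begin{equation}\label{convex}
e^tH(f(t))\le e^sH(f(s))+\int_s^te^rH(g(r))\,dr .
\end{equation}
In the sense of distributions we therefore have
\[
\frac d{dt}H(f)\le H(g)-H(f)=-\int\Big\langle f\ln\frac fg\Big\rangle-\int(E-P)\Big(\frac1{\Tinf}-\frac1T\Big).
\]
Where $\rho>0$, put $T_f=2E/(d\rho)$. Since $\av{f\ln(f/(\rho M(T_f)))}\ge0$ and $\phi(z)\ge(\sqrt z-1)^2$,
\[
\Big\langle f\ln\frac fg\Big\rangle\ge\Big\langle f\ln\frac{M(T_f)}{M(T)}\Big\rangle=\frac PT\,\phi\Big(\frac EP\Big)\ge\frac{(\sqrt E-\sqrt P)^2}T .
\]
Finally $T\in L^2_tH^1_x\cap H^1_tH^{-1}_x$, and the chain rule gives
\begin{equation}\label{logT}
(\partial_t-D\Delta)\ln T=D|\nabla\ln T|^2+\frac{E-P}T\ge-\frac d2\rho .
\end{equation}
Integrating the equality in \eqref{logT} and using $\bar T'=\bar E-\bar P$, we arrive at \eqref{Hthm}.
\end{proof}

The next lemma is the central estimate. It uses the Green function $\Gamma\ge1$ of $-\Delta$ on the torus, and the functions $k_h=p_h*\Gamma-\Gamma$, whose properties are listed in Lemma \ref{lem:green}.

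\begin{lem}[Potential of the density]\label{lem:pot}
A bounded solution with $\cN(f_0,T_0)\le N$ satisfies
\[
\|\Gamma*\rho(t)\|_\infty\le K(t):=C_1N+C_1\int_0^t\cH(s)^{1/(2d)}\,ds .
\]
\end{lem}

\begin{proof}
At a fixed time, \eqref{kernel} gives
\[
\Gamma*\av{S_\sigma g}(x)=\Gamma*\rho(x)+\int\rho(y)k_{h(y)}(x-y)\,dy .
\]
Let $J_h=C_0-k_h$. By Lemma \ref{lem:green}, $0\le J_h\le C\Gamma$, $\int J_h=C_0$, and $|h\,\partial_hJ_h|\le C\Gamma$. With $h_\infty=\sigma^2\Tinf/4$ and $\omega=(\rinf-\rho)_++\min\{1,|\ln(T/\Tinf)|\}$, it follows that
\[
\rho(y)J_{h(y)}(x-y)\ge\rinf J_{h_\infty}(x-y)-C\omega(y)\Gamma(x-y).
\]
Upon integration in $y$ the terms $C_0\rinf$ cancel. Since $\omega\le C$ and $\int\omega^2\le C\cH$, we obtain
\[
\int\rho(y)k_{h(y)}(x-y)\,dy\le C\,\Gamma*\omega(x)\le C\|\omega\|_{2d}\le C\cH^{1/(2d)} .
\]
By \eqref{kin}, the function $u(t)=\|\Gamma*\rho(t)\|_\infty$ thus satisfies
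\[
u(t)\le Y(t):=C_1Ne^{-t}+\int_0^te^{s-t}\big(u+C_1\cH^{1/(2d)}\big)(s)\,ds .
\]
Then $Y'=u-Y+C_1\cH^{1/(2d)}\le C_1\cH^{1/(2d)}$, which proves the claim.
\end{proof}

\begin{lem}[Pointwise bounds]\label{lem:point}
Let $(f,T)$ be a bounded solution on $[0,\tau]$ with $\cN(f_0,T_0)\le N$ and $\Gamma*\rho\le K$. Then $\cN(f(t),T(t))\le C_{N,K}$ on $[0,\tau]$, independently of $\tau$.
\end{lem}

\begin{proof}
In this proof constants may depend on $N$ and $K$, and suprema are over $\T^d\times[0,\tau]$. For $0<\delta\le1$ let $t_\delta=(t-\delta)_+$. We restart \eqref{heat} at $t_\delta$ and use $T_0\le N$ if $t_\delta=0$, and $\bar T\le e_0$ otherwise:
\begin{equation}\label{Tup}
T(t)\le C_\delta+\int_{t_\delta}^tG_{t-s}E(s)\,ds .
\end{equation}

\emph{Step 1: the potential of the energy.} Let $K_E=\sup\Gamma*E$. We estimate $\Gamma*E$ by \eqref{kin}, \eqref{kernel}, and $p_h*\Gamma\le C\Gamma$. Collisions with $T\le1$ contribute at most $CK$. Those with $T>1$ and $\sigma\ge\delta$ are covered by (S). Hence
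\[
\Gamma*E(t)\le C_\delta+C\int_{t_\delta}^t\Gamma*P(s)\,ds .
\]
The heat equation gives $\partial_t\Gamma*T=D(\bar T-T)+\Gamma*E-\Gamma*P$, so the last integral is at most $\Gamma*T(t_\delta)+De_0+\delta K_E$. By \eqref{Tup}, $\Gamma*T\le C_\delta+\delta K_E$ at all times. Thus $K_E\le C_\delta+2C\delta K_E$, and a small $\delta$ gives $K_E\le C$.

\emph{Step 2: the lower bound for $T$.} By the continuity equation, $U=\Gamma*\rho\ge0$ solves
\[
\partial_tU-D\Delta U=D(\rho-\rinf)-\nabla\cdot(\Gamma*j).
\]
Here $|\Gamma*j|\le K+K_E$, because $|j|\le\rho+E$. With $\|\nabla p_h\|_1\le Ch^{-1/2}$ and $t_1=(t-1)_+$, Duhamel's formula yields
\[
D\int_{t_1}^tG_{t-s}\rho(s)\,ds\le U(t)+D\rinf+C(K+K_E)\le C .
\]
By \eqref{logT}, $\ln T(t)\ge G_{t-t_1}\ln T(t_1)-C$. The first term is at least $-\ln N$ for $t\le1$. For $t>1$ it is at least $-C\|\ln T(t_1)\|_1\ge-C(1+\cH(0))$. Therefore $T\ge c$.

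\emph{Step 3: the upper bounds.} Let $\Theta=2+\sup T$ and $R=\sup\rho$. By Step 2, $g\le CR\,\Theta^{d/2}M(\Theta)$. We use this in \eqref{kin} for $\sigma<\delta$, and \eqref{kernel} for $\sigma\ge\delta$:
\[
R\le N+C\delta\,\Theta^{d/2}R+C\delta^{-d}.
\]
The choice $\delta=c\,\Theta^{-d/2}$ gives $R\le C\Theta^{d^2/2}$. Then \eqref{kin} gives $E\le C\Theta^n$, with $n$ depending only on $d$. On the other hand $p_h\le1+C\Gamma/h$, so Step 1 implies $G_sE\le C/s$ for $s\le1$. By \eqref{Tup},
\[
\Theta\le C+C\int_0^1\min\{\Theta^n,1/s\}\,ds\le C+C\ln\Theta .
\]
Thus $\Theta$ and $R$ are bounded by a constant, and so is $\|f\|_X$ by \eqref{kin}.
\end{proof}

Since $\cH(t)\le\cH(0)$, the function $K(t)$ grows at most linearly. By Lemma \ref{lem:point}, $\cN$ cannot blow up in finite time, so the local solution extends to a global bounded solution. With Lemma \ref{lem:unique}, this proves existence and uniqueness in Theorem \ref{thm:bounded}.

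\section{Proof of hypocoercivity}\label{sec:hypo}

We first bound the entropy, on time average, by the temperature deviation
\[
\cA=\int(1+\rho)\,\phi(T/\Tinf).
\]
We use the hypercontractivity of the heat semigroup on the circle \cite{Weissler}, which tensorizes to $\T^d$:
\begin{equation}\label{hyper}
\|p_h*\psi\|_b\le\|\psi\|_2\qquad\text{for }b=1+e^{8\pi^2h}.
\end{equation}

\begin{lem}[Macroscopic coercivity]\label{lem:macro}
Bounded solutions satisfy $\int_0^t\cH\le C\cH(0)+C\int_0^t\cA$.
\end{lem}

\begin{proof}
At a fixed time let $r=\av{S_\sigma g}$, $\psi=(r/\rinf)^{1/2}$, and $h=\sigma^2\Tinf/4$, and let $b=b(\sigma)>2$ be as in \eqref{hyper}. The entropy of $M(T)$ relative to $M(\Tinf)$ is $\frac d2\phi(T/\Tinf)$. We apply \eqref{gibbs} first in $v$ and then in $y$:
\begin{align*}
\frac12\Ent r&=\int\rho(y)\av{M(T(y))\ln\psi(y+\sigma v)}\,dy
\le\frac d2\cA+\int\rho\ln(p_h*\psi)\\
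&\le\frac d2\cA+\frac1b\Ent\rho+\rinf\ln\|p_h*\psi\|_b .
\end{align*}
The last term is nonpositive, since $\|\psi\|_2=1$. By \eqref{kin} and convexity,
\[
\Ent\rho(t)\le e^{-t}\cH(0)+\int_0^te^{-\sigma}\Big(\frac2{b(\sigma)}\Ent\rho(t-\sigma)+d\,\cA(t-\sigma)\Big)d\sigma .
\]
As $\int_0^\infty2e^{-\sigma}b(\sigma)^{-1}d\sigma<1$, integration gives $\int_0^t\Ent\rho\le C\cH(0)+C\int_0^t\cA$. It remains to note that $H(g)\le\Ent\rho+\frac d2\cA$, and that $\int_0^tH(f)\le\cH(0)+\int_0^tH(g)$ by \eqref{convex}.
\end{proof}

Throughout this section let $\Lambda=3e_0$ and $B=B(t)=\{T(t)>\Lambda\}$. The following lemma does not require a bounded solution.

\begin{lem}[No concentration of energy]\label{lem:conc}
For $0<\eps<1$ there is a constant $R_\eps$ such that, for every global solution with $\cH(t)\le\cH(0)<\infty$, the function $a_\eps=\int(E+T-R_\eps)_+$ satisfies
\[
\int_t^{t+1}a_\eps\le C(e^{-t}+\eps)\,\cH_*,\qquad \cH_*:=\min\{1,\cH(0)\}.
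\]
\end{lem}

\begin{proof}
Let $k$ be $f(t)$ or $S_tf_0$, let $u=\av{(1+|v|^2)k}$, and let $A\subset\T^d$ be measurable. We use Young's inequality
\[
\psi k\le k\ln(k/\finf)-k+\finf+\finf(e^\psi-1)\qquad\text{with }\psi=\frac{1+|v|^2}{2\Tinf}\one_A
\]
if $\cH(0)\le1$, and \eqref{cons} otherwise. This gives $\int_Au\le C_2(\cH_*+|A|)$. For $A=\{u>2C_2\}$ it follows that $\int_Au\le2C_2\cH_*$ and $|A|\le\cH_*$. Also $\int_B(1+T)\le C\cH_*$, since $\phi(z)\ge cz$ for $z\ge3$. On the set $A(t)=B(t)\cup\{\rho(t)>2C_2\}$ we thus have $\int_{A(t)}(\rho+E)\le C\cH_*$. By \eqref{trunc},
\[
\int_t^{t+1}m\le C\cH_*,\qquad\text{where }m(t)=\int_{A(t)}\rho(1+T).
\]

Now we split $E(t)$ according to \eqref{kin}. The free transport term exceeds $2C_2$ by a function of $L^1$ norm at most $Ce^{-t}\cH_*$. Collisions at $y\notin A(t-\sigma)$ contribute at most a constant, because
\[
\sup_{T\le\Lambda}|v|^2M(T)(v)\le C|v|^{2-d}e^{-|v|^2/(2\Lambda)}
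\]
is integrable. Collisions with $\sigma\ge\eps$ and $T\ge\eps$ contribute at most $C_\eps$ by (S). The remaining ones give a function of $L^1$ norm at most $C\int_0^te^{-\sigma}(\eps+\one_{\sigma<\eps})m(t-\sigma)\,d\sigma$. Hence, for some $R'_\eps$,
\[
\int_t^{t+1}\!\!\int(E-R'_\eps)_+\le C(e^{-t}+\eps)\cH_* .
\]
For $t\ge1$, \eqref{heat} gives $T(t)\le C+R'_\eps+\int_{t-1}^tG_{t-s}(E(s)-R'_\eps)_+\,ds$. For $t\le1$ we use $\int(T-\Lambda)_+\le C\cH_*$. This yields the same estimate for $T$.
\end{proof}

The dissipation compares $T$ with its geometric mean. We introduce
\[
\theta=\exp\int\ln T,\qquad w=\ln\frac T\theta,\qquad \mu(z)=\min\{z^2,|z|\},\qquad \cI=\int\rho\,\mu(w).
\]
Then $\theta\le\bar T\le e_0$, so $w>1$ on $B$. The Poincar\'e inequality gives $\|w\|_2^2\le C\cD$.

\begin{lem}[Thermal coercivity]\label{lem:key}
Global bounded solutions satisfy, for $s<t$,
\begin{equation}\label{key}
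(t-s)\cH(t)\le\Big(C_3+\frac{t-s}4\Big)\cH(s)+C_3\int_s^t\cI .
\end{equation}
\end{lem}

\begin{proof}
We may take $s=0$. Since $|B|\le C\cD$ and $\int_B\rho\le\cI$,
\begin{equation}\label{onB}
\int_B(1+\rho+E+T)\le\cI+a_\eps+C_\eps\cD .
\end{equation}
We have $\phi(e^z)\ge c\mu(z)$ for all $z$, $\phi(e^z)\le C\mu(z)$ for $e^z\le\Lambda/\Tinf$, and $\mu(z+z')\le4\mu(z)+4\mu(z')$. Thus $\phi(T/\Tinf)\le C\mu(w)+C\phi(\theta/\Tinf)$ outside $B$, whereas $\phi(T/\Tinf)\le CT$ on $B$. This gives
\begin{equation}\label{Asplit}
\cA\le C\Big(\phi(\theta/\Tinf)+\cD+\cI+\int_B(T+P)\Big).
\end{equation}
We claim that
\begin{equation}\label{theta}
\phi(\theta/\Tinf)\le C\cI+C_\eps\cD+C(1+\cH(0))a_\eps .
\end{equation}

Suppose first that $\theta<\theta_0$, where $\theta_0$ is a small constant independent of $\eps$. With $\ell=\ln(1/\theta)\ge1$ we have $\ell/2\le\phi(\theta/\Tinf)\le2\ell$, and Jensen's inequality gives $\ell\le2\cH(0)$. The set $\{T>\sqrt\theta\}=\{w>\ell/2\}$ has measure at most $C\cD/\ell$. On its complement we use $E\le d\rho T+2(\sqrt E-\sqrt P)^2$. Therefore
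\[
e_0=\int(E+T)\le a_\eps+C_\eps\cD/\ell+\sqrt\theta\,(1+d\rinf+2\cD).
\]
We choose $\theta_0$ with $\sqrt{\theta_0}(1+d\rinf)\le e_0/2$. Since $\sqrt\theta\le2/\ell$, we get $\ell\le C\ell a_\eps+C_\eps\cD$, and \eqref{theta} follows.

For $\theta\ge\theta_0$ we have $\phi(\theta/\Tinf)\le C(\theta-\Tinf)^2$. Energy conservation gives
\[
\Big(1+\frac d2\rinf\Big)(\Tinf-\theta)=\int_{B^c}(E-P)+\int_{B^c}\Big(1+\frac d2\rho\Big)(T-\theta)+\int_B\Big(E+T-\theta-\frac d2\rho\theta\Big).
\]
By the Cauchy--Schwarz inequality, the square of the first integral is at most $C\cD$. The square of the second is at most $C(\cD+\cI)$, since $|T-\theta|\le\Lambda\min\{1,|w|\}$ on $B^c$. The third integral is bounded by a constant, so its square is controlled by \eqref{onB}. This proves \eqref{theta}.

Now we integrate \eqref{Asplit} in time. By \eqref{trunc}, $\int_0^t\!\int_BP\le C\cH(0)+\int_0^t\!\int_BE$. Moreover $\int_0^t\cD\le\cH(0)$, and Lemma \ref{lem:conc} gives $(1+\cH(0))\int_0^ta_\eps\le C(1+\eps t)\cH(0)$. With \eqref{onB}, \eqref{theta}, and Lemma \ref{lem:macro} we obtain
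\[
t\cH(t)\le\int_0^t\cH\le(C_\eps+C\eps t)\cH(0)+C\int_0^t\cI .
\]
It remains to fix $\eps$ with $C\eps\le1/4$.
\end{proof}

Only the estimate of $\cI$ depends on the dimension.

\begin{proof}[Proof of Theorem \ref{thm:dim}(a) for bounded data]
For $d\le2$, Trudinger's inequality \cite{Trudinger} provides $\beta>0$ such that $\int\exp(\beta w^2/n^2)\le C$ whenever $\bar w=0$ and $n=\|\nabla w\|_2>0$. If $n^2\le\beta\eps$, H\"older's inequality gives $\ln\int e^{w^2/\eps}\le C_\eps n^2$. Otherwise $|w|/\eps\le\beta w^2/n^2+n^2/(4\beta\eps^2)$ gives $\ln\int e^{|w|/\eps}\le C_\eps n^2$. In both cases \eqref{gibbs} yields
\[
\cI\le\eps\Ent\rho+\eps\rinf\ln\int e^{\mu(w)/\eps}\le\eps\cH+C_\eps\cD .
\]
With $\eps=1/(4C_3)$, \eqref{key} becomes $(t-s)\cH(t)\le(C+\frac{t-s}2)\cH(s)$. Thus $\cH(s+4C)\le\frac34\cH(s)$ for all $s$, which implies \eqref{uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}(a),(b)]
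The function $U=\Gamma*\rho$ satisfies $\rinf\le U\le K(t)$ and $-\Delta U=\rho-\rinf$. Testing with $w^2/U$, as in the usual proof of Hardy's inequality, gives
\[
\int(\rho-\rinf)\frac{w^2}U=\int\Big(\frac{2w\nabla w\cdot\nabla U}U-\frac{w^2|\nabla U|^2}{U^2}\Big)\le\int|\nabla w|^2 .
\]
Hence $\cI\le CK(t)\cD$. As $K$ is nondecreasing, \eqref{key} and \eqref{Hthm} imply
\begin{equation}\label{loop}
(t-s)\cH(t)\le\Big(C_4+\frac{t-s}4\Big)\cH(s)+C_4K(t)\big(\cH(s)-\cH(t)\big).
\end{equation}
We may assume $\cH(0)>0$. Let $L=C_N$ be an upper bound for $C_1\cH(0)^{1/(2d)}$, and fix $q\in[\frac12,1)$ with $8C_4L(1-q)\le1$. Let $t_n$ be the first time at which $\cH=q^n\cH(0)$. Suppose that $t_n<\infty$. For finite $t\in[t_n,t_{n+1}]$, \eqref{loop} and the definition of $K$ give
\[
t-t_n\le4C_4+4C_4(1-q)K(t),\qquad K(t)\le K(t_n)+Lq^{n/(2d)}(t-t_n).
\]
By the choice of $q$, it follows that $t_{n+1}$ is finite, and that
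\[
t_{n+1}-t_n\le8C_4(1+K(t_n)),\qquad 1+K(t_{n+1})\le\big(1+8C_4Lq^{n/(2d)}\big)(1+K(t_n)).
\]
The product of these factors converges. Hence $K(t_n)\le C_N$ and $t_n\le C_Nn$, which proves (b). By (b), $K(t)\le C_N$ for all $t$, and (a) follows from Lemma \ref{lem:point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}(c)]
Here constants may depend on $N$ and on the rates. Let $Z=|\rho-\rinf|+|T-\Tinf|$. By (a) there is a constant $\Theta$ with $(1+|v|^2)|g-\finf|\le CZM(\Theta)$. Therefore \eqref{kin} and, for $t\ge1$, \eqref{heat} give
\begin{align*}
|\rho(t)-\rinf|+|E(t)-E_\infty|&\le Ce^{-t}+C\int_0^te^{-\sigma}p_{\sigma^2\Theta/4}*Z(t-\sigma)\,d\sigma,\\
|T(t)-\Tinf|&\le G_1Z(t-1)+\int_{t-1}^tG_{t-s}\big(|E-E_\infty|+CZ\big)(s)\,ds,
\end{align*}
where $E_\infty=\frac d2\rinf\Tinf$. If $\frac1p-\frac1q=\frac1{2d}$, convolution with $p_h$ maps $L^p$ to $L^q$ with norm at most $C(1+h^{-1/4})$. The resulting singularities are integrable, so decay of $\|Z\|_p$ at a rate $\nu<1$ passes to $\|Z\|_q$. After $d$ steps and one more use of \eqref{kin},
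\begin{equation}\label{boot}
\|Z\|_2\le Ce^{-\nu t}\quad\Longrightarrow\quad\|f-\finf\|_X+\|Z\|_\infty\le Ce^{-\nu t}.
\end{equation}
Since $\|Z\|_2^2\le C\cH$ by (a), part (b) shows that this applies for some $\nu\in(0,1)$.

After a shift of time by a constant we may assume $Z\le\Tinf/4$. Put
\[
F=\big(f-\finf-e^{-t}S_t(f(0)-\finf),\ T-\Tinf\big).
\]
The remainder in the linearization of $g$ is bounded by $CZ^2M(3\Tinf/2)$, and $M(3\Tinf/2)\in L^2(dv/\finf)$. Hence $F$ is a mild solution in $\mathbb H$ of \eqref{lin} with a source of norm at most $C(e^{-t}+e^{-2\nu t})$. We split off from $F$ the stationary state $(aM(\Tinf)+b\rinf M'(\Tinf),b)$, $a,b\in\R$, with the same mass and total energy. This projection commutes with the linearized semigroup, and the projected part is $O(e^{-t})$ by \eqref{cons}. Duhamel's formula for the other part gives $\|F\|_{\mathbb H}\le Ce^{-\nu't}$, and hence $\|Z\|_2\le Ce^{-\nu't}$, for every $\nu'<\min\{2\nu,\lambda_L\}$. Repeating this argument and \eqref{boot} finitely many times, we reach any rate below $\lambda_L$.
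\end{proof}

\section{Proof of global existence for finite mass and energy}\label{sec:exist}

Let $(f_n,T_n)$ be the solutions given by Theorem \ref{thm:bounded} for the data
\[
f_0^n=\alpha_n\min\{f_0,n\}\one_{|v|\le n},\qquad T_0^n=\beta_n\min\{\max\{T_0,1/n\},n\},
\]
with $n$ large. If $\bar T_0>0$, we choose $\alpha_n,\beta_n\to1$ so that the mass and the total energy are $\rinf$ and $e_0$. Otherwise we take $\alpha_n=\beta_n=1$. The data converge in $L^1_2\times L^1$, with $f_0^n\le2f_0$ and $T_0^n\le2T_0+2$. If $\cH(0)<\infty$, then $\cH_n(0)\to\cH(0)$ by dominated convergence.

Fix $\tau>0$. Until the limit has been constructed, constants may depend on $\tau$, but not on $n$. By \eqref{cons}, $\int_0^\tau\bar P_n\le C$. We have to exclude that mass accumulates at zero temperature, or energy at infinite temperature.

\begin{lem}\label{lem:tight}
Let $m_n(\eta,t)=\int_0^t\!\int_{\{T_n<\eta\}}\rho_n$ and $e_n(\eta,t)=\int_0^t\!\int_{\{T_n>1/\eta\}}P_n$. Then
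\[
\lim_{\eta\to0}\limsup_{n\to\infty}\,(m_n+e_n)(\eta,\tau)=0 .
\]
\end{lem}

\begin{proof}
We write $o(1)$ for terms tending to zero with $\eta$, uniformly in $n$ and $t\le\tau$. Splitting the velocities at $|v|^2=\eta^{1/2}$ and using the second inequality in \eqref{trunc}, we get
\[
m_n(\eta,t)\le C\eta^{1/2}+\int_0^t\!\!\int\av{\one_{|v|^2<\eta^{1/2}}f_n}.
\]
For $T\ge\eta^{1/4}$ we have $\av{\one_{|v|^2<\eta^{1/2}}M(T)}\le C\eta^{d/8}$. Hence \eqref{kin} gives
\[
m_n(\eta,t)\le o(1)+\int_0^tm_n(\eta^{1/4},s)\,ds .
\]
Similarly, $\int_0^\tau\!\int_{\{T_n>1/\eta\}}\rho_n\le C\eta$ and the first inequality in \eqref{trunc} imply
\[
e_n(\eta,t)\le\int(T_0^n-1/\eta)_++C\eta^{1/2}+\int_0^t\!\!\int\av{\one_{|v|^2>\eta^{-1/2}}|v|^2f_n}.
\]
For $T\le\eta^{-1/8}$ we have $\av{\one_{|v|^2>\eta^{-1/2}}|v|^2M(T)}\le C\eta^{1/2}T^2\le C\eta^{1/4}$. Hence \eqref{kin} gives
\[
e_n(\eta,t)\le o(1)+\int_0^te_n(\eta^{1/8},s)\,ds .
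\]
By Fatou's lemma, the bounded function $z(t)=\lim_{\eta\to0}\limsup_nm_n(\eta,t)$ satisfies $z(t)\le\int_0^tz$, so it vanishes. The same applies to $e_n$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:exist}]
By \eqref{kin} and (S), $\rho_n\le2\av{S_tf_0}+C_\eta+r_n$, where $r_n\ge0$ and $\int_0^\tau\!\int r_n\le m_n(\eta,\tau)+C\eta$. By Lemma \ref{lem:tight}, $(\rho_n)$ is uniformly integrable on $Q=\T^d\times(0,\tau)$. On $Q$, the $T_n$ are space-time convolutions of the integrable kernel $p_{Dt}\one_{0<t<\tau}$ with a bounded family of measures. They are therefore relatively compact in $L^1(Q)$, by the Kolmogorov--Riesz theorem. Along a diagonal subsequence, and for every $\tau$, we have $\rho_n\rightharpoonup\rho$ in $L^1(Q)$, and $T_n\to T$ in $L^1(Q)$ and a.e.

By Egorov's theorem, $\int_Q\rho_nb_n\to\int_Q\rho b$ whenever $b_n\to b$ boundedly and a.e. The choice $b_n=(1-T_n/\eta)_+$ and Lemma \ref{lem:tight} show that $\rho=0$ a.e.\ on $\{T=0\}$. The choice $b_n=\min\{T_n,1/\eta\}$ shows that $\rho T\in L^1(Q)$. Next let $\psi\in L^\infty(Q\times\R^d)$, and let $\chi\in C_c((0,\infty);[0,1])$ equal $1$ on $[\eta,1/\eta]$. We take
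\[
b_n=\chi(T_n)\av{(1+|v|^2)M(T_n)\psi}
\]
and remove the cut-off by Lemma \ref{lem:tight}. This proves $g_n\rightharpoonup g=\rho M(T)$ in $L^1(0,\tau;L^1_2)$.

The right hand sides of \eqref{kin} and \eqref{heat} are bounded linear maps of the data and the sources. Hence $f_n$ converges weakly, in $L^1(0,\tau;L^1_2)$ and in $L^1_2$ at each time, to the function $f$ defined by \eqref{kin}. In particular $\av f=\rho$, $E_n\rightharpoonup E$, and $P_n\rightharpoonup P$. Consequently $T_n(t)$ converges weakly, for each $t$, to the right hand side of \eqref{heat}, which is a time-continuous representative of $T$. Thus $(f,T)$ is a global solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(b)]
For $d=1$ we have $\|p_h\|_\infty\le C(1+h^{-1/2})$. By \eqref{heat}, \eqref{logT}, and \eqref{cons}, $T_n$ and $-\ln T_n$ are bounded above on $Q$, uniformly in $n$. These bounds pass to the limit, and Lemma \ref{lem:unique} applies.
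\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exist}(a) and \ref{thm:dim}(a)]
The relative entropy is convex and, by Fatou's lemma, lower semicontinuous in $L^1$. It is thus weakly lower semicontinuous, and
\begin{equation}\label{lsc}
\cH(t)\le\liminf_n\cH_n(t).
\end{equation}
This gives $\cH(t)\le\cH(0)$, and for $d\le2$ it extends \eqref{uniform} to all data of finite entropy.

It remains to prove convergence for arbitrary $d$. We use the notation of Section \ref{sec:hypo} and write $u\rightsquigarrow0$ if $\int_t^{t+1}|u|\to0$ as $t\to\infty$. In that case the convolution of $u$ with a decaying exponential tends to zero. Since $2\|w\|_2^2=\iint|\ln T(x)-\ln T(y)|^2dx\,dy$, Fatou's lemma and \eqref{Hthm} for the approximations give $\int_0^\infty\|w\|_2^2\le C\cH(0)$. Hence $|B|\rightsquigarrow0$. The bound $\Ent\rho\le\cH(0)$ makes $\rho$ uniformly integrable, so also $\int(1+\rho)\min\{1,|w|\}\rightsquigarrow0$.

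Lemma \ref{lem:conc} gives $\int_B(E+T)\rightsquigarrow0$. Averaging \eqref{trunc} over its initial time then gives $\int_BP\rightsquigarrow0$. As $|T-\theta|\le\Lambda\min\{1,|w|\}+T\one_B$, we conclude that $\int(1+\rho)|T-\theta|\rightsquigarrow0$, and the same holds with $\bar T$ in place of $\theta$. The identity
\[
\bar T'=-\Big(1+\frac d2\rinf\Big)(\bar T-\Tinf)-\frac d2\int\rho(T-\bar T)
\]
shows that $\bar T\to\Tinf$. Thus $\int(1+\rho)|T-\Tinf|\rightsquigarrow0$, and $\|g-\rho M(\Tinf)\|_{L^1_2}\rightsquigarrow0$ by \eqref{MLip}.

By \eqref{kin} and \eqref{kernel}, the bounded function $Y=\|\rho-\rinf\|_1$ satisfies
\[
Y(t)\le o(1)+\int_0^te^{-\sigma}\big(1-\min p_{\sigma^2\Tinf/4}\big)Y(t-\sigma)\,d\sigma\qquad\text{as }t\to\infty .
\]
The kernel has mass less than one, so $\limsup Y=0$. Hence $\|g-\finf\|_{L^1_2}\rightsquigarrow0$, and $f(t)\to\finf$ in $L^1_2$ by \eqref{kin}. It follows that $\|E-P\|_1\rightsquigarrow0$. Finally, restarting \eqref{heat} at $s\in[t-1,t]$ and averaging in $s$ gives
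\[
\|T(t)-\Tinf\|_1\le\int_{t-1}^t\big(\|T-\Tinf\|_1+\|E-P\|_1\big)\to0 .\qedhere
\]
\end{proof}

\section{Proof of slow decay in three and more dimensions}\label{sec:slow}

We prove Theorem \ref{thm:dim}(b). Let $d\ge3$, let $|x|$ denote the distance to $0$ on $\T^d$, and for small $r\in(0,1/4)$ put
\[
f_*(x,v)=\frac{\one_{|x|<r}\,\one_{|v|<|x|^2}}{|x|^{3d}\,\big|\ln|x|\big|^{2+\gamma}},\qquad \rho_*=\av{f_*},\qquad f_0=(\rinf-\bar\rho_*)M(\Tinf)+f_* .
\]
Let $T_0$ be the constant for which the total energy is $e_0$. On its support, $\rho_*$ is a multiple of $|x|^{-d}|\ln|x||^{-2-\gamma}$, so $\rho_*\ln|x|$ is integrable. Hence $T_0\to\Tinf$ and $\cH(0)\to0$ as $r\to0$. We fix $r$ so that the data are positive and $\cH(0)<\eps$.

Let $(f,T)$ be any global solution, and let $\tau\ge1$ and $0<s<r$. Constants may now depend on $r$ and $\gamma$, but not on $s$ and $\tau$.

\emph{Step 1: particles which have not collided form a shield.} Let $t\le\tau$, $|x|\le\min\{r/2,1/\tau\}$, and $|v|<|x|^2/4$. Then $\frac34|x|\le|x-tv|\le\frac54|x|$, so that $f_*(x-tv,v)\ge c|x|^{-3d}|\ln|x||^{-2-\gamma}$. By \eqref{kin} and $d\ge3$,
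\begin{equation}\label{shield}
\rho(x,t)\ge ce^{-\tau}|x|^{-d}\big|\ln|x|\big|^{-2-\gamma}\ge ce^{-\tau}|x|^{-5/2}.
\end{equation}

\emph{Step 2: little energy reaches the centre.} The smooth weight
\[
\zeta(x)=\Big(s^2+\sum_{i=1}^d\sin^2(\pi x_i)\Big)^{-5/4}
\]
is comparable to $(s+|x|)^{-5/2}$. It satisfies
\[
\int\zeta\le C,\qquad|\Delta\zeta|\le C|x|^{-2}\zeta,\qquad p_h*\zeta\le C\zeta\quad\text{for all }h>0 .
\]
For the last inequality, note that $\zeta(y)\le C\zeta(x)$ if $|y|\ge|x|/2$. On the ball $|y|<|x|/2$ we have $p_h(x-y)\le C|x|^{-d}$, and the integral of $\zeta$ over this ball is at most $C|x|^d\zeta(x)$.

By \eqref{shield}, $D|\Delta\zeta|T\le\frac12\zeta P$ for $|x|\le ce^{-2\tau}$ and $t\le\tau$. For the other $x$ we have $|\Delta\zeta|\le Ce^{9\tau}$. Testing the heat equation with $\zeta$ therefore gives
\[
\frac12\int_0^t\!\!\int\zeta P\le C\tau e^{9\tau}+\int_0^t\!\!\int\zeta E\qquad\text{for }t\le\tau .
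\]
Since $|v|^2f_*\le C|x|^4\rho_*M(|x|^4)$, the bound for $p_h*\zeta$ gives $\int\zeta\av{|v|^2S_tf_0}\le C+C\int|x|^4\rho_*\zeta\le C$. With \eqref{kin} and \eqref{kernel}, the same bound yields
\[
\int\zeta E(t)\le C+C\int_0^t\!\!\int\zeta P .
\]
By Gronwall's lemma, $\int\zeta E(t)\le Ce^{C\tau}$. Thus $\int_{|x|<2s}E(t)\le Ce^{C\tau}s^{5/2}$ for $t\le\tau$.

\emph{Step 3: the centre keeps its mass.} We test the continuity equation with a cut-off which equals $1$ for $|x|<s$, vanishes for $|x|>2s$, and has gradient at most $2/s$. Since $|j|\le\sqrt{\rho E}$,
\[
\int_{|x|<2s}\rho(\tau)\ge\int_{|x|<s}\rho_*-Ce^{C\tau}s^{1/4}\ge c|\ln s|^{-1-\gamma}-Ce^{C\tau}s^{1/4}.
\]
Take $s=e^{-L\tau}$ with a large constant $L\ge1$. For large $\tau$, the ball $A=\{|x|<2s\}$ has volume at most $Ce^{-3\tau}$ and contains mass at least $c\tau^{-1-\gamma}$. This proves the lower bound for $\|\rho(\tau)-\rinf\|_1$. By \eqref{gibbs} with $\psi=\tau\one_A$,
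\[
\cH(\tau)\ge\Ent\rho(\tau)\ge\tau\int_A\rho(\tau)-\rinf e^\tau|A|\ge c\tau^{-\gamma}.
\]

Finally, if \eqref{uniform} held for all bounded data with $\cH(0)<\eps$, then by \eqref{lsc} it would hold for the solution constructed in Section \ref{sec:exist} from the present data. This contradicts the last inequality. \qed

\section*{Appendix -- the heat equation on the torus}

The formula $p_h(x)=(4\pi h)^{-d/2}\sum_{k\in\mathbb Z^d}e^{-|x+k|^2/(4h)}$ and its Fourier series give the standard bounds
\begin{gather*}
\|p_h\|_q\le C\big(1+h^{-\frac d2(1-\frac1q)}\big),\qquad\|\nabla p_h\|_1\le Ch^{-1/2},\qquad 0<p_h(x)\le C|x|^{-d},\\
\|p_h-1\|_\infty\le Ce^{-h}\ \text{ for }h\ge1,\qquad p_h\le2^{d/2}p_s\ \text{ for }h\le s\le2h .
\end{gather*}
We define
\[
C_0=\int_0^\infty\|(1-p_s)_+\|_\infty\,ds,\qquad\Gamma=1+C_0+\int_0^\infty(p_s-1)\,ds,\qquad k_h=\int_0^h(1-p_s)\,ds .
\]

\begin{lem}\label{lem:green}
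We have $\Gamma\ge1$, $-\Delta(\Gamma*u)=u-\bar u$, and $\|\Gamma*u\|_\infty\le C\|u\|_{2d}$. For all $h>0$,
\[
p_h*\Gamma=\Gamma+k_h\le C\Gamma,\qquad-\Gamma\le k_h\le C_0,\qquad\int k_h=0,\qquad h|p_h-1|\le C\Gamma .
\]
\end{lem}

\begin{proof}
By the definition of $C_0$, $\Gamma\ge1+\int_0^\infty(p_s-1)_+\,ds$ and $k_h\le C_0$. The identities follow from $\partial_sp_s=\Delta p_s$, $p_h*p_s=p_{h+s}$, and $\int p_s=1$. The inequality $k_h\ge-\Gamma$ expresses $p_h*\Gamma\ge0$. For the exponent $q$ conjugate to $2d$ we have $\|p_s\|_q\le Cs^{-1/4}$ when $s\le1$, so $\Gamma\in L^q$. The last inequality is clear for $h\ge1$. For $h\le1$ it follows from $2^{-d/2}hp_h\le\int_h^{2h}p_s\,ds\le\Gamma$.
\end{proof}

\begin{lem}[Kato's inequality]\label{lem:kato}
Let $u(t)=G_tu_0+\int_0^tG_{t-s}r(s)\,ds$ with $u_0\in L^1(\T^d)$ and $r\in L^1(\T^d\times(0,\tau))$. Then
\[
\int u(t)_+\le\int u(s)_++\int_s^t\!\!\int_{\{u>0\}}r\qquad\text{for }0\le s\le t\le\tau .
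\]
\end{lem}

\begin{proof}
Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$ and $0\le\beta'\le1$. For $u_h=p_h*u$, the chain rule gives $\frac d{dt}\int\beta(u_h)\le\int\beta'(u_h)\,p_h*r$. Integrate in time, let $h\to0$, and then let $\beta'$ increase to $\one_{(0,\infty)}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AG} R. Ahlswede, P. G\'acs, Spreading of sets in product spaces and hypercontraction of the Markov operator, \emph{Ann. Probab.} 4 (1976), 925--939.

\bibitem{CCEY} J. A. Ca\~nizo, C. Cao, J. Evans, H. Yolda\c{s}, Hypocoercivity of linear kinetic equations via Harris's theorem, \emph{Kinet. Relat. Models} 13 (2020), 97--128.

\bibitem{CGV} M. C. Caputo, T. Goudon, A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, \emph{Anal. PDE} 12 (2019), 1773--1804.

\bibitem{CC} E. Carlen, D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities, \emph{Geom. Funct. Anal.} 19 (2009), 373--405.

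\bibitem{DV} L. Desvillettes, C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, \emph{Invent. Math.} 159 (2005), 245--316.

\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015), 3807--3828.

\bibitem{Evans} J. Evans, Hypocoercivity in Phi-entropy for the linear relaxation Boltzmann equation on the torus, \emph{SIAM J. Math. Anal.} 53 (2021), 1357--1378.

\bibitem{EP} J. Evans, A. Pilakoutas, Hypocoercivity for a thermostatted Boltzmann equation, arXiv:2611.07999.

\bibitem{FPS} G. Favre, M. Pirner, C. Schmeiser, Thermalization of a rarefied gas with total energy conservation: existence, hypocoercivity, macroscopic limit, \emph{Kinet. Relat. Models} 15 (2022), 823--841; arXiv:2012.07503.

\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017).

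\bibitem{Lee} D. Lee, Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations, arXiv:2611.23902.

\bibitem{Perthame} B. Perthame, Global existence to the BGK model of Boltzmann equation, \emph{J. Differential Equations} 82 (1989), 191--205.

\bibitem{PP} B. Perthame, M. Pulvirenti, Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model, \emph{Arch. Rational Mech. Anal.} 125 (1993), 289--295.

\bibitem{TV} G. Toscani, C. Villani, On the trend to equilibrium for some dissipative systems with slowly increasing a priori bounds, \emph{J. Stat. Phys.} 98 (2000), 1279--1309.

\bibitem{Trudinger} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967), 473--483.

\bibitem{Weissler} F. B. Weissler, Logarithmic Sobolev inequalities and hypercontractive estimates on the circle, \emph{J. Funct. Anal.} 37 (1980), 218--234.
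\end{thebibliography}

\end{document}
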